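\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Ver}{\mathsf V}
\newcommand{\Hor}{\mathsf H}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}

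\begin{document}
\title[Degenerate minimal submanifolds as concentration sets]{Degenerate minimal submanifolds\\ as energy concentration sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an isolated minimal submanifold with nonzero local Morse homology, however degenerate, is the concentration set of critical points of the Allen--Cahn, Ginzburg--Landau or $U(1)$-Yang--Mills--Higgs energy, under the usual topological constraints. A version for compact families is also given. This extends the theorem of De Philippis and Pigati on non-degenerate submanifolds. For analytic metrics, and for Morse--Bott families in any smooth metric, we obtain the same result for a general class of energies in arbitrary codimension. That proof needs no regularity theory for the energies beyond $\Gamma$-convergence and a Palais--Smale type condition.
\end{abstract}

\maketitle
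\tableofcontents

\section{Introduction}
\subsection{General overview and statement of the problem}
Several singularly perturbed energies behave like the area functional as their small parameter tends to zero. The best understood are the Allen--Cahn energy in codimension one, and the Ginzburg--Landau and abelian Yang--Mills--Higgs energies in codimension two. They $\Gamma$-converge to the area, and their critical points concentrate along stationary varifolds; the introduction of \cite{DP} recounts this history. We study the converse problem.

\begin{center}
\emph{Which minimal submanifolds are concentration sets of critical points?}
\end{center}

Isolated local minimizers are, by the argument of Kohn and Sternberg \cite{KS}. Non-degenerate submanifolds were treated with gluing methods by Pacard and Ritor\'e \cite{PR} in codimension one, by Brendle \cite{Bre} and by Badran and del Pino \cite{BdP} for the abelian Higgs model, and recently by Badran \cite{Bad} for the $SU(2)$ model in codimension three. A variational approach was proposed by Jerrard and Sternberg \cite{JS} and carried out for geodesics in \cite{CJS}. De Philippis and Pigati \cite{DP} completed it for all non-degenerate submanifolds and all three energies above.

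Much less is known in the degenerate case. For Allen--Cahn, Caju and Gaspar \cite{CG} allow Jacobi fields which come from ambient isometries. On the other hand, some degenerate hypersurfaces are not concentration sets \cite{DP,Man,ChG}; these examples belong to continuous families of minimal hypersurfaces.

We replace non-degeneracy with a condition which involves only the local topology of the sublevel sets of the area. Here is an informal version of our results; the precise ones are Theorems \ref{t:main} and \ref{t:general}.

\begin{thm*}
An isolated minimal submanifold whose local Morse homology is nonzero is a concentration set for each of the three energies for which it is topologically admissible. If the metric is analytic, or the submanifold is non-degenerate, the same holds for a general class of energies $\Gamma$-converging to the area, in any codimension.
\end{thm*}

The general class contains vector-valued two-well Allen--Cahn energies and the Ginzburg--Landau energies of codimension $k\ge3$. For these, as far as we know, the asymptotic theory used in \cite{DP} is not available in general dimension, and already the non-degenerate case is new.

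\subsection{Energies approximating the area}
Let $(N^n,g)$ be closed, connected and oriented, and let $1\le m<n$. We refer to \cite{Sim} for currents and varifolds. We write $\M(S)$ for the mass of a current, $|S|$ for its weight measure, and
\[
\F(S):=\sup\{\ang{S,\omega}:\|\omega\|_\infty\le1,\ \|d\omega\|_\infty\le1\}
\]
for its flat norm. Convergence and distances of cycles refer to $\F$ unless stated otherwise. Let $\Sm$ be the space of closed, oriented, embedded $m$-submanifolds, with the $C^\infty$ topology. Its elements are also viewed as integral cycles. The graph of a small normal field $\varphi$ along $M\in\Sm$ is denoted by $M_\varphi$.

\begin{defn}
A \emph{natural family of energies} consists of a topological space $\X$, a continuous map $J$ from $\X$ to the $m$-cycles of finite flat norm, and continuous functionals
\[
E_\e(u;g')=\sum_{i=1}^I\int_N|\alpha_i^\e(u)|_{g'}^{q_i}\,d\vol_{g'},\qquad q_i\ge2,
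\]
defined for all smooth metrics $g'$. Here the $\alpha_i^\e(u)$ are differential forms with values in Euclidean vector bundles, and do not depend on $g'$. We call $\mu_\e(u;g')$ the measure being integrated, and omit $g'$ when $g'=g$. We require the following.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item For diffeomorphisms $\Phi$ close to the identity there is a map $u\mapsto\Phi_*u$, jointly continuous in $(\Phi,u)$, with $E_\e(\Phi_*u)=E_\e(u;\Phi^*g)$ and $J(\Phi_*u)=\Phi_*Ju$.
\item For every $g'$, if $\e_j\to0$ and $E_{\e_j}(u_j;g')$ is bounded, then along a subsequence $Ju_j$ converges to an integral cycle $S$ and $\mu_{\e_j}(u_j;g')\wto\mu\ge|S|_{g'}$.
\end{enumerate}
We call $M\in\Sm$ \emph{admissible} if there are $u_\e\in\X$ with $Ju_\e\to M$ and $E_\e(u_\e)\to\M(M)$.
\end{defn}

The inner variation along a vector field $X$ is $\delta E_\e(u)[X]:=\frac{d}{ds}\big|_{s=0}E_\e(u;g+s\mathcal L_Xg)$.

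\begin{defn}
A natural family is \emph{regular} if $\X$ is a Banach space, the functions $E_\e$ and $J_\omega:=\ang{J\,\cdot,\omega}$ are $C^1$ for all smooth $m$-forms $\omega$, and the following hold for each fixed $\e$.
\begin{enumerate}[label=(H\arabic*),leftmargin=*,start=3]
\item If $E_\e(u_j)$ is bounded, $\omega_j$ converges smoothly and $d(E_\e-J_{\omega_j})(u_j)\to0$, then $(u_j)$ has a convergent subsequence.
\item Critical points of $E_\e-J_\omega$ satisfy $\delta E_\e(u)[X]=\ang{Ju,\mathcal L_X\omega}$ for all $X$.
\end{enumerate}
\end{defn}

We call the following three energies \emph{classical}. They are defined on maps to $\R$, on maps to $\mathbb C$, and on couples formed by a section and a metric connection of a Hermitian line bundle $L$, respectively:
\begin{align}
E_\e(u)&=\frac{3}{2\sqrt2}\int_N\Big(\frac{\e|du|^2}{2}+\frac{(1-u^2)^2}{4\e}\Big), & Ju&=\tfrac34(1-u^2)\,du,\label{AC}\\
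E_\e(u)&=\frac1{\pi|\log\e|}\int_N\Big(\frac{|du|^2}{2}+\frac{(1-|u|^2)^2}{4\e^2}\Big), & Ju&=\tfrac1\pi\, du^1\wedge du^2,\label{GL}\\
E_\e(u,\nabla)&=\frac1{2\pi}\int_N\Big(|\nabla u|^2+\e^2|F_\nabla|^2+\frac{(1-|u|^2)^2}{4\e^2}\Big), & J&=\tfrac1{2\pi}(d\ang{\nabla u,iu}+iF_\nabla).\label{YMH}
\end{align}
Forms are identified with currents by wedge product and integration. Here $\X$ consists of the smooth configurations with $|u|\le1$, and couples are also denoted by $u$. Property (H1) is clear; for \eqref{YMH} one lifts $\Phi$ to $L$ by parallel transport of a fixed connection along short geodesics. We use the following known facts.

\begin{thm}\label{t:known}
For the classical energies the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Property {\rm(H2)} holds. A submanifold is admissible for \eqref{AC} if it is the oriented boundary of an open set, for \eqref{GL} if it bounds an oriented hypersurface, and for \eqref{YMH} if it is Poincar\'e dual to $c_1(L)$.
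\item The gradient flow is a continuous semiflow on $\X$. Its dissipation $\mathcal D:=-\frac d{dt}E_\e(u_t)\ge0$ satisfies, with $C$ independent of $\e$,
\begin{equation}\label{local}
\Big|\frac d{dt}\int_N\psi\,d\mu_\e(u_t)\Big|\le C\|\psi\|_{C^1}\big(\mathcal D+\sqrt{\mathcal D\,E_\e(u_t)}\big).
\end{equation}
For each trajectory there are times $t_k\to\infty$ and a critical point $u$ with $Ju_{t_k}\to Ju$ and $E_\e(u)\le E_\e(u_0)$.
\item If $\e_j\to0$ and the trajectories $u^j_t$ have initial energy at most $\Lambda$, then along a subsequence $\mu_{\e_j}(u^j_t)\wto\mu_t$ for all $t\ge0$. The measure $\mu_t$ is the sum of an absolutely continuous measure and of $\nu_t$, where $(\nu_t)$ is an $m$-dimensional Brakke flow. For a.e.\ $t\in[1,2]$, $\nu_t$ is the weight of a rectifiable varifold with density at least $\eta(N,\Lambda)>0$.
\end{enumerate}
\end{thm}

These statements are collected in \cite[Section 1.2]{DP}, with the recovery sequences in Section 2, the long-time limit in Section 3, and the identities giving \eqref{local} in Section 4 of that paper. Part (iii) is due to \cite{Ilm,BOS,Col,PPS}.

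In Section \ref{s:examples} we check that two further families are natural and regular. They are defined on $W^{1,q}(N;\R^k)$, for a smooth potential $W\ge0$ with $W(z)\ge C^{-1}|z|^q-C$ and $|\nabla W(z)|\le C(1+|z|^{q-1})$. The first has $m=n-1$ and $q=2$, and $W$ has exactly two zeros $z_\pm$, both non-degenerate:
\begin{equation}\label{VAC}
E_\e(u)=\frac1{\sigma_W}\int_N\Big(\frac{\e|du|^2}2+\frac{W(u)}\e\Big),\qquad Ju=d(\ell\circ u).
\end{equation}
Here $\sigma_W$ is the distance between $z_\pm$ in the metric $\sqrt{2W}\,|dz|$, and $\ell$ is linear with $\ell(z_+-z_-)=1$. The second has $m=n-k$ and $q=k\ge2$, and $W$ vanishes exactly on $S^{k-1}$, with $W\ge C^{-1}(1-|z|)^2$ nearby:
\begin{equation}\label{KGL}
E_\e(u)=\frac{(k-1)^{-k/2}}{\omega_k|\log\e|}\int_N\Big(\frac{|du|^k}k+\frac{W(u)}{\e^2}\Big),\qquad Ju=\frac{du^1\wedge\dots\wedge du^k}{\omega_k},
\end{equation}
where $\omega_k$ is the volume of the unit ball. Boundaries of open sets are admissible for \eqref{VAC}. Regular level sets of maps $N\to\R^k$ are admissible for \eqref{KGL}.

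\subsection{Main theorems, strategy and auxiliary results}
An \emph{isolated family} is a compact set $\K\subset\Sm$ of minimal submanifolds, all of the same area $c$, such that some neighborhood of $\K$ contains no other minimal submanifold. The basic case is $\K=\{M\}$. Put $\Sm^-:=\{M'\in\Sm:\M(M')<c\}$.

\begin{defn}\label{d:ess}
Let $Y$ be compact, $Y_0\subseteq Y$ closed, and $f:Y\to\U\subseteq\Sm$ continuous with $f(Y_0)\subseteq\Sm^-$. We say that $f$ can be \emph{pushed down in $\U$} if a homotopy in $\U$, keeping $Y_0$ in $\Sm^-$, joins it to a map into $\Sm^-$. The family $\K$ is \emph{essential at} $M\in\K$ if it has a neighborhood $\U$ such that every neighborhood $\U'\subseteq\U$ of $M$ contains the image of some $f$ which cannot be pushed down in $\U$.
\end{defn}

This holds, in particular, if the maps $H_*(\U',\U'\cap\Sm^-)\to H_*(\U,\U\cap\Sm^-)$ are all nonzero: take for $(Y,Y_0)$ the supports of a relative cycle and of its boundary.

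\begin{thm}\label{t:main}
Let $\K$ be an isolated family, essential at $M$, and let $M$ be admissible for one of the classical energies. Then, for all small $\e$, there are critical points $u_\e$ of $E_\e$ and $M_\e\in\K$ such that
\begin{equation}\label{concl}
\F(Ju_\e-M_\e)\to0,\qquad \mu_\e(u_\e)-|M_\e|\wto0\qquad\text{as }\e\to0.
\end{equation}
\end{thm}

We call $\K$ \emph{Morse--Bott} if it is a closed connected finite-dimensional manifold of minimal submanifolds, whose tangent space at each point is the space of Jacobi fields. We call $\K$ \emph{tame} if it is Morse--Bott, or if for every $\gamma>0$ the mean curvature satisfies
\begin{equation}\label{Loj}
c-\M(M')\le\gamma\|H_{M'}\|_{L^2}\qquad\text{for all $M'$ in some neighborhood of $\K$.}
\end{equation}
If $g$ is analytic, the \L ojasiewicz--Simon inequality $|c-\M(M')|^{1-\vartheta}\le\|H_{M'}\|_{L^2}$ holds near each $M\in\K$ for some $\vartheta>0$ \cite[Theorem 3]{Sim2}. Hence in that case every isolated family is tame.

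\begin{thm}\label{t:general}
If $\K$ is tame, Theorem \ref{t:main} holds for every regular natural family of energies, in any codimension.
\end{thm}

To apply these results to a single submanifold, recall the Lyapunov--Schmidt reduction. For a small Jacobi field $z$ on $M$, let $b_0(z)$ be the area of the small graph which projects to $z$ and is critical with respect to variations orthogonal to all Jacobi fields. The \emph{critical groups} of $M$ are $H_*(\{b_0<c\}\cup\{0\},\{b_0<c\})$, with any coefficients.

\begin{cor}\label{c:main}
Let $M$ be minimal and admissible for one of \eqref{AC}--\eqref{YMH}, \eqref{VAC}, \eqref{KGL}. There are critical points with $Ju_\e\to M$ and $\mu_\e(u_\e)\wto|M|$ in each of the following cases:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $M$ is isolated and has a nonzero critical group; for \eqref{VAC} and \eqref{KGL} we also assume that $\{M\}$ is tame;
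\item every Jacobi field on $M$ is the normal part of a Killing field.
\end{enumerate}
Moreover, \eqref{concl} holds for every Morse--Bott family containing $M$.
\end{cor}

Case (a) contains the main theorem of \cite{DP}, where $b_0$ is defined on a point. It also applies whenever $0$ is an isolated critical point of $b_0$ which is a local extremum, or at which $\nabla b_0$ has nonzero degree. An example is $\Sigma\times\{0\}$ in a region $\Sigma\times B^2$ with metric $(1+\operatorname{Re}y^3)^2g_\Sigma+|dy|^2$, for which $b_0$ is a monkey saddle. Case (b) extends the existence result of \cite{CG} to the other four energies.

\begin{rmk}
Being isolated is not enough, even for metrics analytic near $M$. In the warped products of Proposition \ref{p:sharp}, an isolated $M$ is an Allen--Cahn concentration set exactly when it has a nonzero critical group. We do not claim that essentiality is necessary in general, and we do not know whether tameness can be removed from Theorem \ref{t:general}.
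\end{rmk}

We now describe the proof. Set
\[
\Nb_\e(r):=\{u\in\X:\dist(Ju,\K)\le r,\ E_\e(u)\le c+r\}.
\]
Both main theorems follow from one deformation statement.

\begin{thm}\label{t:def}
Let $\K$ be an isolated family. Assume that $E_\e$ is classical, or that it is regular and $\K$ is tame. For every small $\rho>0$ there is $\sigma\in(0,\rho)$ such that, for all small $\e$, one of the following holds:
\begin{itemize}[leftmargin=*]
\item $\Nb_\e(\rho)$ contains a critical point;
\item there is a continuous semiflow on $\X$, along which $E_\e$ does not increase, whose trajectories from $\Nb_\e(\sigma)$ reach $\{E_\e\le c-\sigma\}$ in finite time and stay in $\Nb_\e(\rho)$ until then.
\end{itemize}
\end{thm}

Given the second alternative, we lift a family of submanifolds to $\X$, let it flow, and project it back to $\Sm$. This pushes the family down, against Definition \ref{d:ess}. The scheme originates in \cite{JS,CJS,DP}. The projection comes from the next result, a version with parameters of theorems in \cite{Whi,IM,DP}.

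\begin{thm}\label{t:min}
For $p$ near the origin of a Euclidean space, let
\[
\mathcal G_p(S)=\M_{g_p}(S)+Q(p,\ang{S,\omega_p}),
\]
where $Q$ is smooth, and the metrics $g_p$ and the vector-valued forms $\omega_p$ are smooth in $p$. Let $M\in\Sm$ be critical for $\mathcal G_0$, with positive definite second variation. There are $\delta>0$ and a convex $C^1$-neighborhood $\mathcal O$ of the zero normal field such that, for $|p|\le\delta$:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\varphi\mapsto\mathcal G_p(M_\varphi)$ has positive definite second derivative on $\mathcal O$, and has a unique critical point there, whose graph $M(p)\in\Sm$ depends smoothly on $p$;
\item $\mathcal G_p(S)>\mathcal G_p(M(p))$ for all integral cycles $S\ne M(p)$ with $\F(S-M)\le\delta$.
\end{enumerate}
\end{thm}

To prove Theorem \ref{t:def}, we must exclude that trajectories drift away from $\K$ while losing almost no energy. In \cite{DP} this is done by producing a Jacobi field, which gives no contradiction here. We use two other rigidity results, the first for the classical energies and the second for general ones.

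\begin{thm}\label{t:rig1}
Let $\K$ be an isolated family and $\eta>0$. There is $\rho_0>0$ with the following property. Let $V$ be a stationary rectifiable $m$-varifold with density at least $\eta$ and mass at most $c$. If $S$ is an integral cycle with $|S|\le|V|$ and $\dist(S,\K)\le\rho_0$, then $S\in\K$.
\end{thm}

\begin{thm}\label{t:rig2}
Let $\K$ be a tame isolated family and $E_\e$ a natural family. There is $\rho_0>0$ with the following property. If $\e_j\to0$, $\limsup E_{\e_j}(u_j)\le c$, $\delta E_{\e_j}(u_j)[X]\to0$ for every $X$, and $Ju_j\to S$ with $\dist(S,\K)\le\rho_0$, then $S\in\K$.
\end{thm}

Theorem \ref{t:rig2} is the main new ingredient. It requires no density bound, so the limit energy may have a diffuse part. Applying (H2) to suitably distorted metrics, we show that the force which this part exerts on $S$ is at most \emph{linear} in the excess of energy. Tameness then rules out an equilibrium. Related estimates of the tangential energy around a moving reference submanifold were obtained by Li and Orriols \cite{LO} for minimizers of \eqref{YMH}, using the Bogomolny bound.

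\section{The reduced area and the initial configurations}
In this section we take Theorem \ref{t:min} for granted.

\subsection{The family $(M_w)$}
Given an $\R^K$-valued $m$-form $\omega$ and $w\in\R^K$, put
\[
P(S):=\ang{S,\omega},\qquad A_w(S):=\M(S)+|P(S)-w|^2.
\]
For $w=0$ this is the type of perturbed mass used in \cite{DP}.

\begin{prop}\label{p:red}
Let $\K$ be a compact set of minimal submanifolds of area $c$. One can choose $\omega$, an open neighborhood $\Omega$ of $Z:=P(\K)$, a number $\delta_1>0$ and a smooth map $\Omega\ni w\mapsto M_w\in\Sm$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item each $M\in\K$ equals $M_{P(M)}$, and $A_{P(M)}$ has positive definite second variation at $M$;
\item $M_w$ is critical for $A_w$, and $A_w(S)>a(w):=A_w(M_w)$ for all $w\in\Omega$ and all integral cycles $S\neq M_w$ with $\dist(S,\K)\le\delta_1$.
\end{enumerate}
\end{prop}

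\begin{proof}
Let $\psi$ be a normal field along $M\in\K$. Consider the form equal to $\ang{v,\psi(x)}\,\pi^*\vol_M$ at points $\exp_x(v)$ near $M$, where $\pi$ is the nearest point projection. Its integral over $M_\varphi$ is $\int_M\ang{\varphi,\psi}$. The second variation of $A_{P(M)}$ at $M$ is that of the area plus $2|dP[\varphi]|^2$. So it is positive definite if the components of $\omega$ include these forms, for large multiples $\psi$ of a basis of Jacobi eigenfields with nonpositive eigenvalues.

Positivity persists at nearby points of $\K$, by Theorem \ref{t:min}(i), and when more forms are appended. By compactness, one $\omega$ works on all of $\K$. Two nearby elements of $\K$ with the same image $w$ under $P$ are both critical for $A_w$, so they coincide. Appending finitely many forms to separate the remaining pairs, we make $P$ injective on $\K$.

Consider the set of pairs $(w,M')$ with $M'$ critical for $A_w$. By Theorem \ref{t:min}(i), its projection to $\R^K$ is a local homeomorphism near the compact set $\{(P(M),M):M\in\K\}$. It is injective on this set, hence on a neighborhood. Its inverse defines $M_w$.

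If (ii) fails for all $\Omega$ and $\delta_1$, we find $w_j\to P(M)$ and $S_j\to M'$, with $M,M'\in\K$, such that $S_j\ne M_{w_j}$ and $A_{w_j}(S_j)\le a(w_j)$. Lower semicontinuity gives $c+|P(M')-P(M)|^2\le c$. Thus $M'=M$, which contradicts Theorem \ref{t:min}(ii).
\end{proof}

We fix these objects from now on. Since $M_w$ is critical for $A_w$, after shrinking $\Omega$ we have
\begin{equation}\label{grad}
\nabla a(w)=2(w-P(M_w)),\qquad \|H_{M_w}\|_{L^2}\le C|\nabla a(w)|.
\end{equation}
Moreover, for integral cycles with $\dist(S,\K)\le\delta_1$ and $P(S)\in\Omega$,
\begin{equation}\label{compare}
\M(M_{P(S)})\le a(P(S))\le\M(S).
\end{equation}

\begin{lem}\label{l:ess}
An isolated minimal submanifold with a nonzero critical group is essential. A Morse--Bott family is isolated and is essential at each of its points. If $\K$ is tame, then for every $\gamma>0$
\begin{equation}\label{Loja}
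c-a(w)\le\gamma|\nabla a(w)|\qquad\text{in some neighborhood of }Z.
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be isolated. Let $y(\varphi)$ be the $L^2$-projection of $\varphi$ on the eigenfields with nonpositive eigenvalues. On $C^1$-small fields, the area is strictly convex along the fibers of $y$. The implicit function theorem gives a minimizer $M^y$ in each fiber; put $b(y):=\M(M^y)$.

We use two facts about isolated critical points in finite dimension \cite{GM}, \cite[Chapter I, \S5]{Cha}. First, the critical groups of $b$ at $0$ are those of $b_0$, shifted by the Morse index. Second, they map isomorphically to $H_*(U,U\cap\{b<c\})$ for suitable, arbitrarily small neighborhoods $U$ of $0$. This isomorphism factors through $H_*(U',U'\cap\{b<c\})$ for every smaller neighborhood $U'$. The maps $y\mapsto M^y$ and $M_\varphi\mapsto y(\varphi)$ preserve the strict sublevel sets and compose to the identity. So the homological criterion following Definition \ref{d:ess} holds.

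Now let $\K$ be Morse--Bott. By Proposition \ref{p:red}(i), $P$ embeds $\K$, so $Z$ is a critical manifold of $a$. Suppose that $\xi\in\ker\nabla^2a(P(M))$, and let $\psi$ be the normal velocity of $M_w$ in the direction $\xi$. Differentiating \eqref{grad} gives $\xi=dP[\psi]$. Differentiating the Euler--Lagrange equation of $A_w$ then shows that $\psi$ is a Jacobi field. Hence $\xi$ is tangent to $Z$, and the Morse--Bott lemma gives $a=c+|y_+|^2-|y_-|^2$ on a tubular neighborhood $U$ of $Z$.

This implies \eqref{Loja}. It also shows that $\K$ is isolated, because a minimal $M'$ near $\K$ equals $M_{w}$ for $w=P(M')$, and then $\nabla a(w)=0$. By the Thom isomorphism, any small $y_-$-disc centered at $P(M)$ is nonzero in $H_*(U,U\cap\{a<c\};\mathbb Z_2)$. The maps $w\mapsto M_w$ and $P$ preserve the strict sublevel sets. Their composition is $w\mapsto w-\frac12\nabla a(w)$, which is joined to the identity by the points $w_s:=w-\frac s2\nabla a(w)$, $s\in[0,1]$. These satisfy $a(w_s)\le A_{w_s}(M_w)\le a(w)$. So the homological criterion holds again.

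Finally, \eqref{Loj} implies \eqref{Loja}, by \eqref{grad} and $\M(M_w)\le a(w)$.
\end{proof}

\subsection{The tangential energy}\label{s:tang}
Fix a natural family and $M\in\Sm$. On a tubular neighborhood of $M$, let $\Ver:=\ker d\pi$ and $\Hor:=\Ver^\perp$. Choose a cutoff $0\le\chi\le1$ supported there and equal to $1$ near $M$. Choose also a function $d$ which is the distance from $M$ near $M$, and is smooth and positive on $N\setminus M$.

We split forms orthogonally as $\alpha=\alpha^v+\alpha^h$, where $\alpha^v$ lies in the exterior algebra of the covectors vanishing on $\Hor$. With $\alpha_i=\alpha_i^\e(u)$, put
\[
D_\e(u):=\sum_i\int_N\big(\chi|\alpha_i^h|^2|\alpha_i|^{q_i-2}+d^2|\alpha_i|^{q_i}\big).
\]
A symmetric two-tensor $h$ is \emph{$\Lambda$-adapted} if $|h|\le\Lambda$ and its $\Ver\times\Ver$ and $\Ver\times\Hor$ blocks are bounded by $\Lambda d^2$ and $\Lambda d$, respectively.

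\begin{lem}
If $\mathcal L_Xg$ is $\Lambda$-adapted, then
\begin{equation}\label{inner}
\Big|\delta E_\e(u)[X]-\int_N\dive X\,d\mu_\e(u)\Big|\le C\Lambda D_\e(u).
\end{equation}
Given $\kappa\in(0,1]$ and a smooth function $f$ with $|f|+\kappa d^2\le\frac12$, define
\begin{equation}\label{hatg}
\hat g:=g+\kappa\chi\,g|_{\Hor},\qquad\theta:=(1+\kappa\chi)^{-m/2}(1+f-\kappa d^2).
\end{equation}
Then, for a constant $c_0>0$ depending only on the exponents $q_i$,
\begin{equation}\label{distort}
\int_N\theta\,d\mu_\e(u;\hat g)\le E_\e(u)+\int_Nf\,d\mu_\e(u)-c_0\kappa D_\e(u).
\end{equation}
\end{lem}

\begin{proof}
Let $h=\mathcal L_Xg$. The derivative of the volume form produces the integral in \eqref{inner}. The derivative of $|\alpha|^2_{g+sh}$ is a quadratic form in $\alpha$. Its $(\alpha^v,\alpha^v)$ part involves only the $\Ver\times\Ver$ block of $h$, and its $(\alpha^v,\alpha^h)$ part involves only the $\Ver\times\Hor$ block. It is therefore bounded by $C\Lambda(|\alpha^h|^2+d^2|\alpha|^2)$ where $\chi=1$. Elsewhere $d$ is bounded below, so it is bounded by $C\Lambda d^2|\alpha|^2$. This gives \eqref{inner}.

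Next, $\theta\vol_{\hat g}=(1+f-\kappa d^2)\vol_g$. Each component of $\alpha^h$ has a factor dual to $\Hor$, so $|\alpha|_{\hat g}^2\le|\alpha|^2-\frac12\kappa\chi|\alpha^h|^2$. As $q\ge2$, it follows that $|\alpha|^q_{\hat g}\le|\alpha|^q-\frac12\kappa\chi|\alpha^h|^2|\alpha|^{q-2}$. Integration gives \eqref{distort}.
\end{proof}

For $M'=M_\varphi$ close to $M$ we define a diffeomorphism $\Phi_{M,M'}$ which is isometric on normal spaces, as in \cite[Section 2]{DP}. Let $x'=\exp_x\varphi(x)$. Parallel transport followed by projection maps $T_x^\perp M$ to $T_{x'}^\perp M'$; let $I_x$ be the isometric factor in its polar decomposition. Near $M$, set
\[
\Phi_{M,M'}(\exp_xv):=\exp_{x'}(I_xv),
\]
and use a cutoff to interpolate with the identity farther away. Then $\Phi_{M,M}$ is the identity, and $\Phi_{M,M'}$ depends smoothly on the two submanifolds.

The tensor $\Phi_{M,M'}^*g-g$ is adapted. Indeed, its mixed block vanishes on $M$, and in normal coordinates the metric is Euclidean up to $O(|v|^2)$. Its derivatives with respect to $M'$ are adapted for the same reason.

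\begin{prop}\label{p:rec}
Let $M$ be admissible, and let $\mathcal Y\subset\Sm$ be a compact set sufficiently close to $M$. There are continuous maps $\mathcal Y\ni M'\mapsto u_\e^{M'}\in\X$ such that $Ju_\e^{M'}\to M'$ and $E_\e(u_\e^{M'})\to\M(M')$, uniformly on $\mathcal Y$.
\end{prop}

\begin{proof}
Take $u_\e$ as in the definition of admissibility. By (H2), $\mu_\e(u_\e)\wto|M|$. Apply \eqref{distort} with $f=0$ and a small fixed $\kappa$. By (H2) for $\hat g$, the left side has lower limit at least $\int\theta\,d|M|_{\hat g}=\M(M)$. Hence $D_\e(u_\e)\to0$.

Let $\Phi=\Phi_{M,M'}$ and $u_\e^{M'}:=\Phi_*u_\e$. The Jacobians converge by (H1). Since $\Phi^*g-g$ is adapted,
\[
\big||\alpha|^q_{\Phi^*g}-|\alpha|^q\big|\le C(\chi|\alpha^h|+d|\alpha|)|\alpha|^{q-1}.
\]
By Cauchy--Schwarz,
\[
E_\e(u_\e;\Phi^*g)=\int_N|\det d\Phi|\,d\mu_\e(u_\e)+O\big(\sqrt{D_\e(u_\e)}\big).
\]
On $M$, the function $|\det d\Phi|$ is the Jacobian of $\Phi|_M$. So the right side tends to $\M(M')$, uniformly on $\mathcal Y$.
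\end{proof}

\section{Deducing the main results, given Theorem \ref{t:def}}
We write $G(u):=P(Ju)$.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:general}]
It suffices to show that, for each small $\rho$, the set $\Nb_\e(\rho)$ contains a critical point for all small $\e$. Indeed, we can then let $\rho=\rho(\e)\to0$ slowly and choose $M_\e\in\K$ closest to $Ju_\e$. If $M_\e\to M'$ along a subsequence, every limit of the energy measures dominates $|M'|$ by (H2) and has mass at most $c$. So it equals $|M'|$, and \eqref{concl} follows.

Let $\U$ be as in Definition \ref{d:ess}. Take $\rho\le\delta_1$ so small that $\{P(T):\dist(T,\K)\le\rho\}$ has compact closure in $\Omega$, and $M_w\in\U$ on this closure. Let $\sigma$ be given by Theorem \ref{t:def}.

Choose a neighborhood $\U'$ of $M$ on which Proposition \ref{p:rec} applies, and whose elements satisfy $\dist(M',\K)<\sigma/2$ and $\M(M')<c+\sigma/2$. We also require that the segment of normal graphs over $M$ from $M'$ to $M_{P(M')}$ lies in $\U$, and in the set on which $A_{P(M')}$ is convex by Theorem \ref{t:min}(i).

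Let $f:Y\to\U'$ be a family which cannot be pushed down in $\U$. Fix $\tau\in(0,\sigma/3)$ with $\M(f(y))\le c-3\tau$ on $Y_0$, and put $u_y:=u_\e^{f(y)}$. For small $\e$ we have $u_y\in\Nb_\e(\sigma)$ for all $y$, and $E_\e(u_y)\le c-2\tau$ on $Y_0$. We also have
\begin{equation}\label{retr}
a(G(u))<E_\e(u)+\tau\qquad\text{for all }u\in\Nb_\e(\rho),
\end{equation}
since otherwise (H2) would produce an integral cycle violating \eqref{compare}.

Suppose that $\Nb_\e(\rho)$ contains no critical point, and let $\phi_t$ be the semiflow of Theorem \ref{t:def}. We push $f$ down in three steps.

First, join $f(y)$ to $M_{P(f(y))}$ along the segment of graphs. With $w=P(f(y))$, convexity shows that the area along the segment is at most $\max\{A_w(f(y)),a(w)\}=\M(f(y))$.

Second, follow $M_w$ as $w$ moves linearly from $P(f(y))$ to $G(u_y)$. These two points are uniformly close as $\e\to0$, and $a(P(f(y)))\le c-3\tau$ on $Y_0$. So $Y_0$ stays in $\Sm^-$ if $\e$ is small.

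Third, take a continuous $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,c-2\tau]$ and to $1$ on $[c-\tau,\infty)$, and put
\[
T(y):=\int_0^\infty\beta(E_\e(\phi_tu_y))\,dt.
\]
Every trajectory drops strictly below the level $c-2\tau$, so $T$ is finite and continuous. It vanishes on $Y_0$. It lies between the first times at which the energy is at most $c-\tau$ and at most $c-2\tau$. Hence $\phi_tu_y\in\Nb_\e(\rho)$ for $t\le T(y)$, and $E_\e(\phi_{T(y)}u_y)\le c-\tau$. The homotopy $s\mapsto M_{G(\phi_{sT(y)}u_y)}$ therefore stays in $\U$ and is constant on $Y_0$. By \eqref{retr} it ends in $\Sm^-$. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Case (a) and the last assertion follow from Lemma \ref{l:ess} and the two theorems. In case (b), the orbit of $M$ under the identity component of the isometry group is Morse--Bott. So \eqref{concl} holds with $M_\e=\gamma_\e M$, for isometries $\gamma_\e$ isotopic to the identity. We pull $u_\e$ back by $\gamma_\e$, using $\gamma_\e^*L\cong L$ in the case of \eqref{YMH}.
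\end{proof}

\section{Proof of Theorem \ref{t:def} assuming Theorems \ref{t:rig1} and \ref{t:rig2}}
\subsection{The classical energies}
We use the gradient flow, following \cite{CJS,DP}. Let $\rho\le\rho_0$, where $\rho_0$ comes from Theorem \ref{t:rig1} with $\eta=\min\{1,\eta(N,c+1)\}$. We claim that, for $\sigma$ and $\e$ small, a trajectory from $\Nb_\e(\sigma)$ stays in $\Nb_\e(\rho)$ as long as its energy is at least $c-\sigma$. This suffices: if the trajectory never reaches the level $c-\sigma$, Theorem \ref{t:known}(ii) gives a critical point in $\Nb_\e(\rho)$.

If the claim fails, there are $\sigma_j,\e_j\to0$, trajectories with $u_0^j\in\Nb_{\e_j}(\sigma_j)$, and times $T_j$ such that
\[
\dist(Ju^j_{T_j},\K)=\rho,\qquad E_{\e_j}(u^j_{T_j})\ge c-\sigma_j.
\]
Along a subsequence, $Ju^j_{T_j}\to S$ and $\mu_{\e_j}(u^j_{T_j})\wto\mu\ge|S|$. The energy lost in $[0,T_j]$ tends to zero. By \eqref{local}, the measures $\mu_{\e_j}(u^j_{t_j})$ also converge to $\mu$ whenever $\max\{0,T_j-2\}\le t_j\le T_j$.

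If $T_j\le2$ along a subsequence, then $\mu$ is the limit of $\mu_{\e_j}(u_0^j)$. By (H2) this limit is $|M'|$ for some $M'\in\K$, and we let $V:=M'$.

Otherwise, apply Theorem \ref{t:known}(iii) starting from time $T_j-2$. We get $\mu_t=\mu$ on $[0,2]$. So for a.e.\ $t\in[1,2]$ the measure $\nu_t$ is the singular part of $\mu$, which is therefore the weight of a rectifiable varifold $V$ with density at least $\eta$. Brakke's inequality with a constant test function shows that $V$ is stationary. Since $|S|$ is singular, $|S|\le|V|$.

In both cases $V$ has mass at most $c$, and Theorem \ref{t:rig1} gives $S\in\K$. This contradicts $\dist(S,\K)=\rho$. \qed

\subsection{Regular families}
Let $\rho\le\min\{\delta_1,\rho_0\}$, with $\rho_0$ from Theorem \ref{t:rig2}. For $r,\sigma>0$ consider the closed sets
\begin{align*}
\mathcal C&:=\{u:\dist(Ju,\K)\le\rho,\ E_\e(u)\le c+\sigma,\ \dist(G(u),Z)\le r\},\\
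\mathcal C'&:=\{u\in\mathcal C:\dist(G(u),Z)\ge r/2\}.
\end{align*}

\textbf{Step 1 (choice of the constants).} There is $r>0$ such that $\dist(Ju,\K)<\rho$ on $\mathcal C$ whenever $\sigma,\e\le r$. Otherwise (H2) gives an integral cycle with $\dist(S,\K)=\rho$, $\M(S)\le c$ and $w:=P(S)\in Z$. Then $A_w(S)\le c=a(w)$, so $S=M_w\in\K$, which is absurd. Fix this $r$.

There is $\gamma>0$ such that, for $\sigma,\e\le\gamma$, no $u\in\mathcal C'$ solves $dE_\e(u)=\lambda\cdot dG(u)$ with $|\lambda|\le\gamma$. Otherwise we get solutions $u_j$ with $\sigma_j,\e_j,\lambda_j\to0$. By (H4), $\delta E_{\e_j}(u_j)[X]\to0$ for every $X$. By (H2) and Theorem \ref{t:rig2}, $Ju_j$ subconverges to an element of $\K$. This contradicts $\dist(G(u_j),Z)\ge r/2$.

Fix $\sigma<\min\{\rho,r,\gamma,\gamma r/4\}$ so small that $\dist(G(u),Z)<r/2$ on $\Nb_\e(\sigma)$, and let $\e\le\min\{r,\gamma\}$. Then $\Nb_\e(\sigma)\subseteq\mathcal C\subseteq\Nb_\e(\rho)$.

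\textbf{Step 2 (construction of the flow).} Assume that $\mathcal C$ contains no critical point. By (H3) there is $b>0$ such that $\|dE_\e\|>b$ on $\mathcal C$, and $\|dE_\e-\lambda\cdot dG\|>b$ on $\mathcal C'$ for all $|\lambda|\le\gamma$.

For $u\in\mathcal C'$, separate the compact convex set $\{dE_\e(u)-\lambda\cdot dG(u):|\lambda|\le\gamma\}$ from the closed ball of radius $b$, in the weak$^*$ topology of $\X^*$. This gives a unit vector $\xi\in\X$ with
\[
dE_\e(u)[\xi]+\gamma\,|dG(u)[\xi]|<-b.
\]
This condition is open in $u$ and convex in $\xi$. For $u\in\mathcal C\setminus\mathcal C'$ choose a unit vector with $dE_\e[\xi]<-b$ on a neighborhood disjoint from $\mathcal C'$. Outside $\mathcal C$ choose $\xi=0$. A locally Lipschitz partition of unity gives a bounded, locally Lipschitz field $\Xi$ with
\[
dE_\e[\Xi]\le0\ \text{ on }\X,\qquad dE_\e[\Xi]\le-b\ \text{ on }\mathcal C,\qquad dE_\e[\Xi]\le-\gamma|dG[\Xi]|\ \text{ on }\mathcal C'.
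\]

Since $E_\e\ge0$, a trajectory of $\Xi$ from $\Nb_\e(\sigma)$ must leave $\mathcal C$. By Step 1 it can only do so where $\dist(G(u),Z)=r$. Before that it crosses $\mathcal C'$, where $G$ travels a distance at least $r/2$. So it loses energy at least $\gamma r/2>2\sigma$, and reaches the level $c-\sigma$ while still in $\mathcal C$. \qed

\section{Proof of Theorem \ref{t:min}: local minimality in the flat norm}\label{s:min}
We use Allard's theorem in the following form \cite[Section 8]{All}, \cite{Dug}. Let $V_j$ be rectifiable varifolds with density at least $1$ and uniformly bounded mean curvature, with respect to smoothly converging metrics. If $|V_j|\wto|M|$ with $M\in\Sm$, then $\spt|V_j|$ is eventually a normal graph over $M$, tending to $M$ in $C^1$. If the $V_j$ are stationary, these graphs are smooth and minimal, and they converge smoothly.

By G\aa rding's inequality, the second variation of $\mathcal G_0$ at $M$ is coercive in $W^{1,2}$. As a bilinear form on $W^{1,2}$, the second derivative of $\varphi\mapsto\mathcal G_p(M_\varphi)$ is continuous in $p$ and in $\varphi\in C^1$. This gives the convexity in (i), and hence uniqueness. Existence and smoothness of $M(p)$ follow from the implicit function theorem in $C^{2,\alpha}$ and Schauder estimates.

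For (ii) we use a selection argument, as in \cite{CL,IM}. Suppose that $p_j\to0$ and $S_j\to M$, with $S_j\neq M_j:=M(p_j)$ and $\mathcal G_{p_j}(S_j)\le\mathcal G_{p_j}(M_j)$. Put $r_j:=\F(S_j-M_j)>0$.

Extend the $g_{p_j}$-volume form of $M_j$ to a form of comass at most $1$, with uniformly bounded differential. Testing with it, and using that the $Q$-term is Lipschitz in the flat norm, we get
\begin{equation}\label{calib}
\mathcal G_{p_j}(S)\ge\mathcal G_{p_j}(M_j)-C_1\F(S-M_j)\qquad\text{whenever }\F(S-M)\le1.
\end{equation}
Among integral cycles in this flat ball, let $S_j'$ minimize
\[
\mathcal G_{p_j}(S)+2C_1|\F(S-M_j)-r_j|,
\]
and put $r_j':=\F(S_j'-M_j)$. Comparison with $S_j$ gives $\mathcal G_{p_j}(S'_j)\le\mathcal G_{p_j}(M_j)$ and, with \eqref{calib}, $2|r_j'-r_j|\le r_j'$. Hence $\frac23r_j\le r_j'\le2r_j$. So $S_j'\ne M_j$ and $S_j'\to M$. The masses converge too, so $|S_j'|\wto|M|$ (weights are taken with respect to $g_{p_j}$ and $g_0$).

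If $\Psi_t$ is the flow of a vector field $X$, the homotopy formula gives
\[
\F((\Psi_t)_*S_j'-S_j')\le C|t|\int|X|\,d|S_j'|+o(t).
\]
By minimality, the varifolds associated with $S_j'$ then have uniformly bounded mean curvature. By Allard's theorem and the constancy theorem, $S_j'$ is eventually the graph of a field in $\mathcal O$, with multiplicity one. By (i) and $\mathcal G_{p_j}(S'_j)\le\mathcal G_{p_j}(M_j)$, we get $S_j'=M_j$, a contradiction. \qed

\section{Two rigidity results}
\subsection{Proof of Theorem \ref{t:rig1}}
By compactness of $\K$, it is enough to consider pairs $(V_j,S_j)$ as in the statement with $S_j\to M\in\K$, and to show that $S_j\in\K$ along a subsequence.

Lower semicontinuity and the mass bound give $|V_j|\wto|M|$. By the monotonicity formula, the density of $V_j$ is upper semicontinuous. So it is at least $\eta$ on $\spt|V_j|$ and at least $1$ on $\spt S_j$. It follows that both supports converge to $M$ in the Hausdorff distance. The main point is to show that they coincide.

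Embed $N$ isometrically in a Euclidean space. Given $x_j\in\spt S_j$ and $s_j\to0$, we call \emph{blow-up} any subsequential limit $(V,S)$ of the rescalings of $(V_j,S_j)$ with center $x_j$ and scale $s_j$. Then $V$ is stationary and rectifiable, and $S$ is an integral cycle with $|S|\le|V|$.

\textbf{Step 1 (nonzero blow-ups are planes).} At a fixed small radius $r$, the density ratio of $V_j$ at $x_j$ has upper limit at most $1+O(r)$. At radius zero it is at least $1$. By monotonicity, all density ratios of $V$ at the origin equal $1$, so $V$ is a cone.

The points where a stationary cone has the same density as at its vertex form a linear subspace, along which the cone is invariant. At all other points the density is smaller. Hence this subspace contains $\spt S$. If $S\neq0$, it has dimension at least $m$. So $V$ is an $m$-plane with multiplicity one, and by the constancy theorem so is $S$.

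\textbf{Step 2 (all blow-ups are nonzero).} Let $\|T\|$ be the supremum of $\ang{T,\omega}$ over $1$-Lipschitz forms supported in the unit ball. It is continuous under weak convergence with locally bounded mass. It takes the same value $n_0>0$ on all oriented planes through the origin.

Let $n_j(s)$ be its value on the rescaling of $S_j$ with center $x_j$ and scale $s$. This is a continuous function of $s$. For each small fixed $r$ we have $n_j(r)>n_0/2$ eventually, since $S_j\to M$. If $n_j(s_j)\to0$, a diagonal argument gives scales $s_j'\to0$ with $n_j(s_j')=n_0/2$ along a subsequence. The corresponding blow-up is nonzero and is not a plane, contrary to Step 1.

\textbf{Step 3 (conclusion).} Suppose that there are points $y_j\in\spt|V_j|\setminus\spt S_j$ for infinitely many $j$. Let $x_j$ be a closest point of $\spt S_j$, and let $s_j:=|x_j-y_j|\to0$. In the blow-up, $y_j$ converges to a point $y$, which lies in $\spt|V|$ by the lower density bound. But $\spt S$ misses the open unit ball around $y$. This contradicts Steps 1 and 2.

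Thus $\spt|V_j|=\spt S_j$ eventually, and $V_j$ has density at least $1$. By Allard's theorem and the constancy theorem, $S_j$ is a smooth minimal submanifold with multiplicity one, converging smoothly to $M$. Since $\K$ is isolated, $S_j\in\K$. \qed

\subsection{Proof of Theorem \ref{t:rig2}}
The proof rests on the following inequality, which does not use tameness. It says that the lower bound for the energy survives linearization along suitable vector fields.

\begin{prop}\label{p:lin}
For each $M\in\K$ there are $\delta,t_0>0$ with the following property. Let $\e_j\to0$, let $E_{\e_j}(u_j)$ be bounded, and let $Ju_j\to S$ with $\F(S-M)\le\delta$. Put $w:=P(S)$. Then for every $\zeta\in\R^K$ with $|\zeta|\le t_0$ there is a smooth vector field $X$ such that
\[
\liminf_{j\to\infty}\big(E_{\e_j}(u_j)+\delta E_{\e_j}(u_j)[X]\big)\ge a(w)+\nabla a(w)\cdot\zeta .
\]
\end{prop}

\begin{proof}
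For now let $w$ be any point close to $P(M)$. We use the objects of Section \ref{s:tang} relative to $M_w$, chosen smoothly in $w$, so that all constants are uniform. Put
\[
\Phi_s:=\Phi_{M_w,M_{w+s\zeta}},\qquad X:=\partial_s\Phi_s|_{s=0},\qquad h:=\mathcal L_Xg,\qquad f:=\dive X=\tfrac12\tr h.
\]
The field $X$ is linear in $\zeta$, and $h$ is $C|\zeta|$-adapted. For $\kappa$ and $\zeta$ small, define $\hat g$ and $\theta$ by \eqref{hatg}.

\textbf{Step 1 (a linearized functional).} For every small $s$, the submanifold $M_w$ is critical for $T\mapsto A_{w+s\zeta}((\Phi_s)_*T)$, with critical value $a(w+s\zeta)$. Add to this functional at $s=0$ its derivative at $s=0$. We find that $M_w$ is critical for
\[
\mathcal B(T):=\int\big(1+\tfrac12\tr_Th\big)\,d|T|+R(T),
\]
with critical value $a(w)+\nabla a(w)\cdot\zeta$. Here $\tr_T$ is the trace on the tangent plane, and
\[
R(T):=|P(T)-w|^2+2(P(T)-w)\cdot(\ang{T,\mathcal L_X\omega}-\zeta).
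\]

\textbf{Step 2 (replacing it with a mass).} Let
\[
\mathcal G(T):=\int\theta\,d|T|_{\hat g}+R(T).
\]
We claim that $\mathcal G$ and $\mathcal B$ have the same value and the same first variation at $M_w$.

Consider an $m$-plane $\Pi$ at a point near $M_w$, and let $t$ be its distance from $\Hor$. On $\Pi$ we have $\hat g=(1+\kappa)g+O(t^2)$. So the integrand of $\mathcal G$, with respect to the $g$-area, is $1+f+O(d^2+t^2)$. Since $h$ is adapted,
\[
f-\tfrac12\tr_\Pi h=\tfrac12\tr_{\Pi^\perp}h=\tfrac12\tr_{\Ver}h+O(td+t^2)=O(d^2+t^2).
\]
The two integrands thus differ by $O(d^2+t^2)$. On the graph of $\varphi$ over $M_w$ this is $O(\|\varphi\|_{C^1}^2)$, which proves the claim.

\textbf{Step 3 (minimality).} The functionals $\mathcal G$ have the form considered in Theorem \ref{t:min}, with parameter $p=(w-P(M),\zeta,\kappa)$ and metric $g_p=\theta^{2/m}\hat g$. For $p=0$ we have $\mathcal G=A_{P(M)}$, whose second variation at $M$ is positive definite. By Steps 1 and 2, the critical point $M(p)$ is $M_w$. So for $p$ small, and all integral cycles $T$ in a fixed flat neighborhood of $M$,
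\[
\mathcal G(T)\ge a(w)+\nabla a(w)\cdot\zeta.
\]
Now take $T=S$ and $w=P(S)$, which is allowed if $\delta$ is small. Then $R(S)=0$, and hence
\begin{equation}\label{lower}
\int\theta\,d|S|_{\hat g}\ge a(w)+\nabla a(w)\cdot\zeta.
\end{equation}

\textbf{Step 4 (passing to the energies).} Fix a small $\kappa>0$. By \eqref{distort} and \eqref{inner},
\[
\int_N\theta\,d\mu_\e(u;\hat g)\le E_\e(u)+\delta E_\e(u)[X]+(C|\zeta|-c_0\kappa)D_\e(u).
\]
The last term is nonpositive for $|\zeta|\le t_0$, if $t_0$ is small compared to $\kappa$. By (H2) for the metric $\hat g$, the lower limit of the left side along $(u_j)$ is at least $\int\theta\,d|S|_{\hat g}$. We conclude by \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rig2}]
By compactness of $\K$, we may assume that $S$ lies in a small flat neighborhood of a fixed $M\in\K$. Put $w=P(S)$. Apply Proposition \ref{p:lin} with $\zeta$ of length $t_0$ in the direction of $\nabla a(w)$. Since the inner variations tend to zero, we get
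\[
c\ge a(w)+t_0|\nabla a(w)|.
\]
On the other hand, \eqref{Loja} gives $c-a(w)\le\frac{t_0}2|\nabla a(w)|$ if the neighborhood is small. Hence $\nabla a(w)=0$. By \eqref{grad}, $M_w$ is minimal and $P(M_w)=w$. As $\K$ is isolated, $M_w\in\K$ and $a(w)=c$. Finally, (H2) gives $A_w(S)=\M(S)\le c$, so $S=M_w$ by Proposition \ref{p:red}(ii).
\end{proof}

\section{Examples}\label{s:examples}
\subsection{The energies \eqref{VAC} and \eqref{KGL}}
Property (H1) holds with $\Phi_*u=u\circ\Phi^{-1}$. In Euclidean domains, the compactness and the lower bound in (H2) are proved in \cite{FT} for \eqref{VAC}, and in \cite[Theorem 1.1(i)]{ABO} for \eqref{KGL}. Applying them in small, almost isometric charts, and using a partition of unity, gives (H2) for every metric on $N$.

A boundary $M$ is admissible for \eqref{VAC}: compose the signed distance from $M$ with rescalings of almost optimal one-dimensional profiles.

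Let now $M$ be the regular zero set of $F:N\to\R^k$, with the induced orientation. Polar decomposition of $dF$ gives an orthonormal normal frame. It also allows us to deform $F/|F|$ into a smooth map $U:N\setminus M\to S^{k-1}$ which equals $v/|v|$ near $M$, in the corresponding normal coordinates. Put $u_\e:=\min\{d/\e,1\}U$. We have $|dU|^k=(k-1)^{k/2}d^{-k}(1+O(d))$ near $M$, and the core $\{d<\e\}$ contributes a bounded amount before normalization. Hence $E_\e(u_\e)\to\M(M)$. The Jacobian is $(\omega_k\e^k)^{-1}dv^1\wedge\dots\wedge dv^k$ in the core and vanishes outside, so it converges to $M$. Thus $M$ is admissible for \eqref{KGL}.

Both energies have the form $\int_N(A|du|^q+BW(u))$ with constants $A,B>0$, and are $C^1$ on $W^{1,q}$. The function $J_\omega$ is linear for \eqref{VAC} and $k$-linear for \eqref{KGL}. Integration by parts gives $dJ_\omega(u)[v]=\int_N\ang{f_\omega(u),v}$, where $f_\omega:W^{1,q}\to L^{q/(q-1)}$ is continuous and
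\[
|f_\omega(u)|\le C\|d\omega\|_\infty(1+|du|^{q-1}).
\]

A sequence as in (H3) is bounded in $W^{1,q}$. Along a subsequence it converges to some $u$, weakly in $W^{1,q}$ and strongly in $L^q$. Testing with $u_j-u$ gives $\int_N|du_j|^{q-2}\ang{du_j,d(u_j-u)}\to0$, which implies strong convergence.

For (H4), let $u$ be critical for $E_\e-J_\omega$, and put $f:=f_\omega(u)-B\nabla W(u)\in L^{q/(q-1)}$. Then $u$ minimizes the convex functional $v\mapsto\int_N(A|dv|^q-\ang{f,v})$. Compare it with $u\circ\Psi_t^{-1}$, where $\Psi_t$ is the flow of $X$. This curve is differentiable in $L^q$, with derivative $-du(X)$ at $t=0$. We obtain
\[
\delta E_\e(u)[X]=-\int_N\ang{f_\omega(u),du(X)}=\ang{Ju,\mathcal L_X\omega}.
\]
The last equality holds for all smooth maps by (H1), and extends to $W^{1,q}$ by density.

\subsection{Isolated hypersurfaces which are not concentration sets}
\begin{prop}\label{p:sharp}
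Suppose that $N$ contains a region $(-1,1)\times\Sigma$ with metric $dt^2+f(t)^2g_\Sigma$, where $\Sigma$ is closed and connected of dimension $m\ge2$. Let $f>0$ be analytic and nonconstant, with $f'(0)=f''(0)=0$, and assume that $M:=\{0\}\times\Sigma$ bounds. Then $M$ is an isolated minimal hypersurface, and the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $f$ has a local extremum at $0$;
\item $M$ has a nonzero critical group;
\item there are critical points of \eqref{AC} with $\mu_\e(u_\e)\wto|M|$.
\end{enumerate}
\end{prop}

\begin{proof}
The Jacobi operator of $M$ is $-\Delta$, and the slices have constant mean curvature. So $b_0$ is a multiple of $f^m$. This shows that $M$ is isolated and that (i) and (ii) are equivalent. They imply (iii) by Corollary \ref{c:main}.

Suppose that (iii) holds and (i) fails. After a reflection, $f'(t)\ge C^{-1}|t|^k$ near $0$, for some $k$. Let $\chi(t)\ge0$ be a cutoff supported in that region and equal to $1$ near $0$. Write $W(u)=\frac14(1-u^2)^2$ and $e_\e=\frac\e2|du_\e|^2+\frac1\e W(u_\e)$. Vanishing of the inner variation along $\chi(t)\partial_t$ gives
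\[
\int_N\chi\frac{f'}f\big(me_\e-\e|d^\Sigma u_\e|^2\big)=-\int_N\chi'\big(e_\e-\e|\partial_tu_\e|^2\big).
\]
By \cite[Theorem 1]{HT}, $|u_\e|\to1$ locally uniformly away from $M$. The usual barrier argument then shows that the right side is $O(e^{-1/(C\e)})$.

Since $m\ge2$, the left side is at least $\frac m\e\int_N\chi\frac{f'}fW(u_\e)$. A nonconstant solution changes sign, so $u_\e$ vanishes at some point, and this point approaches $M$. As $|du_\e|\le C/\e$, we have $W(u_\e)\ge\frac18$ on a ball of radius $\e/C$ around it. The left side is therefore at least $C^{-1}\e^{n+k-1}$, a contradiction for small $\e$.
\end{proof}

\end{document}
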